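\documentclass[11pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=420pt,heightrounded]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{enuma}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\V}{\mathsf V}
\newcommand{\Proj}{\mathsf P}
\newcommand{\bk}{\mathbf k}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\interior}{\operatorname{int}}
\renewcommand{\epsilon}{\varepsilon}

\title{Isoperimetric Inequalities for the Intersection Product}
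\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40; 52A39; 52B45}

\begin{document}

\begin{abstract}
The volume of the $p$-th order difference body of a polytope in $\RR^n$ is a self-intersection number for Wannerer's intersection product on the polytope algebra. Schneider conjectured in 1970 that for $n\geq3$ and $p\geq2$ it is minimized, among convex bodies of given volume, precisely by ellipsoids. We prove the conjecture for all $p$ in a neighborhood of the ellipsoids, for all convex bodies if $p$ is large, and completely in dimension three. Neither symmetry nor smoothness is assumed. The two global statements combine the recent solution of Petty's projection conjecture with a sharp symmetrization inequality for the intersection product. For fixed $p$ we also prove the conjecture up to a factor that is polynomial in $n$.
\end{abstract}

\maketitle

\section{Introduction}

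The multiplication in McMullen's polytope algebra \cite{McMullen} comes from Minkowski addition, and its intersection numbers are the mixed volumes. Wannerer \cite{Wannerer} recently found a second multiplication, the intersection product
$$[P]\cdot[Q]=\int_{\RR^n}[P\cap(x+Q)]\,dx.$$
Its intersection numbers are the mixed functionals of translative integral geometry \cite{Schneider:Mixed}, also called higher-rank mixed volumes \cite{KW}. For the classes $\ell_P=[P]_{n-1}$ of degree one, he proved an inequality of Alexandrov--Fenchel type in which the reference polytopes are centrally symmetric. He left open what can be said without symmetry.

In this paper we study the isoperimetric problem for the intersection product. This problem is much older than the product itself. The top degree component of $[P]^{p+1}$ is the volume of $D_pP$, where
$$D_pK=\{(x_1,\ldots,x_p)\in(\RR^n)^p\colon K\cap(K-x_1)\cap\cdots\cap(K-x_p)\neq\emptyset\}$$
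is the difference body of order $p$ of a convex body $K$. Schneider \cite{Schneider:Diff} introduced this body in 1970 and showed that simplices maximize $\vol(D_pK)/\vol(K)^p$; see \cite{FKMW} for recent refinements. If $p=1$ or $n=2$, every centrally symmetric body is a minimizer. For the other cases he made the following conjecture. Here $B$ is the euclidean unit ball and $\kappa_n$ is its volume.

\begin{conjecture}[Schneider]\label{conj}
Let $n\geq3$ and $p\geq2$. If $K\subseteq\RR^n$ is a convex body of volume $\kappa_n$, then $\vol(D_pK)\geq\vol(D_pB)$, with equality only for ellipsoids.
\end{conjecture}

Haddad, Langharst, Livshyts, and Putterman \cite{HLLP} proved a polar version of the conjecture and deduced the inequality up to the factor $\pi np\,4^{-np}$. They also showed that Steiner symmetrization can increase $\vol(D_pK)$, and they recorded that for symmetric bodies in $\RR^3$ the problem is equivalent to Petty's conjecture on the volume of the projection body $\Proj K$. Petty's conjecture was proved in 2026, by Chen, Feng, Li, Xi, and Xu \cite{Chen} for $n=3$ and by OpenAI \cite{OpenAI} for $n\geq4$.

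\subsection{Main results}
Conjecture~\ref{conj} is affinely invariant, so we may fix a position.

\begin{definition}
A convex body $K$ is \emph{normalized} if $\vol(K)=\kappa_n$, its centroid is the origin, and $\int_K xx^T\,dx$ is a multiple of the identity. The \emph{isoperimetric deficit} of a body of volume $\kappa_n$ is $\delta(K)=S(K)/S(B)-1$, where $S$ is the surface area.
\end{definition}

Every convex body has a normalized affine image, and the deficit of this image vanishes exactly if the body is an ellipsoid.

\begin{theorem}\label{mthm:Schneider}
For every $n\geq3$ there exist $c,\epsilon>0$ and $p_0$ such that
$$\vol(D_pK)\geq(1+c\,\delta(K))\vol(D_pB)$$
holds for a normalized convex body $K\subseteq\RR^n$ in each of the following cases:
\begin{enuma}
\item $p\geq2$ and the Hausdorff distance of $K$ from $B$ is less than $\epsilon$;
\item $p\geq p_0$;
\item $p\geq2$ and $n=3$.
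\end{enuma}
In particular, Conjecture~\ref{conj} is true in these cases.
\end{theorem}

We deduce this from two inequalities for individual intersection numbers. The first one compares an arbitrary class $\ell_P$ with its even part.

\begin{theorem}\label{mthm:sym}
Every polytope $P\subseteq\RR^n$ satisfies
\begin{equation}\label{eq:sym}
\ell_P^{\,n}\geq\Big(\frac{\ell_P+\ell_{-P}}2\Big)^n=\frac{n!}{2^n}\vol(\Proj P).
\end{equation}
\end{theorem}

For $n=2$ this is Minkowski's inequality $\V(P,-P)\geq\vol(P)$, and for $n=3$ it can be derived from Wannerer's inequality. That inequality cannot be iterated in higher dimensions, because it fails for non-symmetric reference polytopes (Remark~\ref{rmk:AF}). We prove \eqref{eq:sym} by estimating the rank of a matrix of lattice point generating functions.

A \emph{composition} of $n$ is a tuple $\bk=(k_1,\ldots,k_m)$ of positive integers with sum $n$. The number $T_\bk(P)=[P]_{n-k_1}\cdots[P]_{n-k_m}$ extends continuously from polytopes to convex bodies. For bodies of volume $\kappa_n$ we put
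$$\tau_\bk(K)=T_\bk(K)/T_\bk(B).$$
If $m=2$, then $T_\bk(K)$ is a mixed volume of $K$ and $-K$, and $\tau_\bk\geq1$ is classical. Our second inequality treats all the remaining intersection numbers near the ball.

\begin{theorem}\label{mthm:local}
For every $n\geq3$ there exist $c,\epsilon>0$ with the following property. If $K$ is normalized and has Hausdorff distance less than $\epsilon$ from $B$, then
$$\tau_\bk(K)\geq1+c\,\delta(K)$$
for every composition $\bk$ of $n$ with at least three parts.
\end{theorem}

The linear dependence on the deficit is optimal, by Lemma~\ref{lemma:segment}. The local results on Petty's conjecture in \cite{SZ,Ivaki} require the curvature of $K$ to be close to that of the ball, whereas our neighborhood contains polytopes. At a polytope, terms of every order in the Taylor expansion of $T_\bk$ can be as large as the quadratic one. The main point of the proof is that the higher terms are negligible as soon as they involve two different factors of the product.

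Our last theorem applies to all $n$, $p$, and $K$. For fixed $p$, it replaces the exponential loss of \cite{HLLP} by a polynomial one.

\begin{theorem}\label{mthm:poly}
Every convex body $K\subseteq\RR^n$ of volume $\kappa_n$ satisfies, for all $p\geq1$,
$$\vol(D_pK)\geq(\pi(n+1))^{-(p-1)/2}\vol(D_pB).$$
\end{theorem}

\begin{remark}
We do not prove Conjecture~\ref{conj} in full. For each $n\geq4$, finitely many orders $p$ remain open for bodies that are not close to an ellipsoid. The numbers $\epsilon$ and $p_0$ come from compactness and are not explicit. The preprints \cite{Chen,OpenAI} are used only for Corollary~\ref{cor:iso} and, through it, for Theorem~\ref{mthm:Schneider}(b) and (c).
\end{remark}

\section{Preliminaries on convex geometry}

The standard facts recalled in this section can be found in \cite{Schneider:BM}. Convex bodies are assumed to have nonempty interior, while mixed volumes are used for arbitrary compact convex sets. The letters $c$ and $C$ stand for positive constants that may change from line to line.

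\subsection{Mixed volumes}
Functions on $S^{n-1}$ are identified with their $1$-homogeneous extensions, so that $1$ is the support function $h_B$. Integrals and norms on the sphere refer to the invariant probability measure, and $\phi=\sum_l\phi_l$ is the expansion into spherical harmonics. The mixed volume $\V$ extends multilinearly to differences of support functions, in particular to smooth functions. One has $\V(\phi,1[n-1])=\kappa_n\int\phi$ and
\begin{equation}\label{eq:spectrum}
\V(\phi,\psi,1[n-2])=-\kappa_n\sum_{l\geq0}\lambda_l\langle\phi_l,\psi_l\rangle,\qquad\lambda_l=\frac{(l-1)(l+n-1)}{n-1}.
\end{equation}
Mixed cofactor matrices are divergence free, so one integration by parts gives
\begin{equation}\label{eq:H1}
|\V(\phi^{(1)},\ldots,\phi^{(n)})|\leq C\|\phi^{(1)}\|_{H^1}\|\phi^{(2)}\|_{H^1}\prod_{i\geq3}\|\phi^{(i)}\|_{C^2}.
\end{equation}

Put $w_j(K)=\V(K[j],B[n-j])/\kappa_n$. By the Alexandrov--Fenchel inequality, this sequence is log-concave, and
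\begin{equation}\label{eq:Minkowski}
\V(K[j],L[n-j])^n\geq\vol(K)^j\vol(L)^{n-j}.
\end{equation}
If $\vol(K)=\kappa_n$, then $w_0=w_n=1$ and $w_{n-1}=1+\delta(K)$. Provided $\delta(K)\leq1$, log-concavity therefore gives
\begin{equation}\label{eq:deficits}
c\,\delta(K)\leq w_j(K)-1\leq C\,\delta(K),\qquad 1\leq j\leq n-1,
\end{equation}
with constants depending only on $n$.

The projection body is defined by $h_{\Proj K}(x)=\frac12\int|\langle x,u\rangle|\,dS_K(u)$, where $S_K$ is the surface area measure. It depends continuously on $K$. The solution of Petty's conjecture reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Chen}, \cite[Theorem 1.1]{OpenAI}}]\label{thm:Petty}
Let $n\geq3$. Every convex body $K\subseteq\RR^n$ of volume $\kappa_n$ satisfies $\vol(\Proj K)\geq\vol(\Proj B)$, with equality only for ellipsoids.
\end{theorem}

\subsection{Nearly spherical bodies}
We will often work with sequences $K\to B$. The index is suppressed, and the symbols $O$ and $o$ refer to the sequence. Part (a) of the next lemma is Fuglede's expansion \cite{Fuglede}.

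\begin{lemma}\label{lemma:near}
Let $K\to B$ be a sequence of convex bodies of volume $\kappa_n$, and let $1+\gamma$ be the restriction of the gauge of $K$ to the sphere. Suppose that
\begin{equation}\label{eq:position}
\gamma_1,\gamma_2=O(\|\gamma\|_2^2).
\end{equation}
Then, with $\delta=\delta(K)$ and $f=h_K-1$, the following statements hold:
\begin{enuma}
\item $\delta=(\frac{n-1}2+o(1))\sum_{l\geq3}\lambda_l\|\gamma_l\|_2^2$. Eventually $\|\gamma\|_{H^1}^2\leq C\delta$, where $C$ depends only on $n$.
\item $f_0,f_1,f_2=O(\delta)$ and $\|f\|_{H^1}^2=O(\delta)$.
\end{enuma}
Condition \eqref{eq:position} is satisfied if the bodies are normalized.
\end{lemma}

\begin{proof}
Let $\rho=(1+\gamma)^{-1}$ be the radial function. For a normalized body, $(\rho^{n+1})_1=0$ and $(\rho^{n+2})_2=0$, which gives \eqref{eq:position}. In the same way $\int\rho^n=1$ gives $\gamma_0=O(\|\gamma\|_2^2)$.

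By convexity, $\gamma$ and its spherical gradient tend to zero in $L^\infty$. Hence
\begin{align*}
\delta&=\int\Big(\rho^n\sqrt{(1+\gamma)^2+|\nabla\gamma|^2}-\frac{n-1}n\rho^n-\frac1n\Big)\\
&=\frac12\int\big(|\nabla\gamma|^2-(n-1)\gamma^2\big)+o(\|\gamma\|_{H^1}^2).
\end{align*}
Since the harmonics of degree at most two are negligible, (a) follows.

Next, $h_K\geq\rho$ and $\rho-1=-\gamma+O(\gamma^2)$. Thus $\|h_K-\rho\|_1=w_1-\int\rho=O(\delta)$ by \eqref{eq:deficits}, and so $\|f+\gamma\|_1=O(\delta)$. This bounds $f_0,f_1,f_2$. Finally, $\sum_{l\geq2}\lambda_l\|f_l\|_2^2=w_1^2-w_2=O(\delta)$ by \eqref{eq:spectrum} and \eqref{eq:deficits}.
\end{proof}

\section{Preliminaries on the intersection product}\label{sec:product}

We refer to \cite{Wannerer} and \cite[Section 6.4]{SW} for the material of this section. For compact convex sets $K_1,\ldots,K_m\subseteq\RR^n$ put $N=n(m-1)$ and
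$$D(K_1,\ldots,K_m)=\Big\{x\in(\RR^n)^{m-1}\colon K_m\cap\bigcap_{i<m}(K_i-x_i)\neq\emptyset\Big\}\subseteq\RR^N.$$
We identify $\RR^N$ with
$$\Sigma=\{\xi\in(\RR^n)^m\colon\xi_1+\cdots+\xi_m=0\}$$
by means of the coordinates $\xi_1,\ldots,\xi_{m-1}$. For a function $\phi$ on $\RR^n$ we write $\phi^i(\xi)=\phi(\xi_i)$. The support function of $D(K_1,\ldots,K_m)$ is then $\sum_i(h_{K_i})^i$. Consequently,
\begin{equation}\label{eq:polynomial}
\vol D(t_1K_1,\ldots,t_mK_m)=\sum_\bk T_\bk(K_1,\ldots,K_m)\,t_1^{d_1}\cdots t_m^{d_m},\qquad d_i=n-k_i,
\end{equation}
where $\bk\in\NN^m$ has sum $n$ and
\begin{equation}\label{eq:T}
T_\bk(K_1,\ldots,K_m)=\frac{N!}{d_1!\cdots d_m!}\V\big((h_{K_1})^1[d_1],\ldots,(h_{K_m})^m[d_m]\big).
\end{equation}
For polytopes, the left-hand side of \eqref{eq:polynomial} is the top degree component of $[t_1K_1]\cdots[t_mK_m]$, so that $T_\bk(K_1,\ldots,K_m)=[K_1]_{d_1}\cdots[K_m]_{d_m}$. We write $T_\bk(K)$ if all arguments equal $K$.

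The functional $T_\bk$ is continuous, monotone, and a translation-invariant valuation in each argument. It is invariant under simultaneous rotations, and under simultaneous permutations of the $k_i$ and the $K_i$. Hadwiger's theorem and the iterated principal kinematic formula \cite[Theorem 5.1.5]{SW} give
\begin{gather}
T_\bk(B,\ldots,B,K_i,B,\ldots,B)=w_{d_i}(K_i)\,T_\bk(B),\label{eq:one}\\
T_\bk(B)=\binom n\bk\kappa_n\prod_{i=1}^m\frac{\kappa_{n-k_i}}{\kappa_{k_i}}.\label{eq:ball}
\end{gather}

An entry $k_i=0$ merely contributes the factor $\vol(K_i)$. Deleting such entries in \eqref{eq:polynomial}, we obtain for $\vol(K)=\kappa_n$
\begin{equation}\label{eq:average}
\frac{\vol(D_pK)}{\vol(D_pB)}=\sum_\bk q_{p,\bk}\,\tau_\bk(K).
\end{equation}
Here the sum is over all compositions of $n$, and $(q_{p,\bk})_\bk$ is the probability vector proportional to $\binom{p+1}m\kappa_n^{-m}T_\bk(B)$, where $m$ is the number of parts of $\bk$. Since $T_{(n)}=1$ and $T_{(a,b)}(K)=\binom na\V(K[b],-K[a])$, inequality \eqref{eq:Minkowski} shows that
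\begin{equation}\label{eq:two}
\tau_\bk\geq1\quad\text{if }m\leq2.
\end{equation}

Let $u_1,\ldots,u_s\in\RR^n$. We call $v\in\RR^n$ \emph{generic} if it lies in no proper subspace spanned by some of the $u_i$. We denote by $\mathcal B(v)$ the family of sets $I$ such that $u_I=(u_i)_{i\in I}$ is a basis in which $v$ has positive coordinates.

\begin{lemma}\label{lemma:facets}
Let $u_1,\ldots,u_s$ be the outer facet normals of an $n$-dimensional polytope $P$, where $|u_i|$ is the volume of the corresponding facet. For every generic $v$,
$$\ell_P^{\,n}=n!\sum_{I\in\mathcal B(v)}|\det u_I|.$$
\end{lemma}

\begin{proof}
For almost all $x$, every vertex of $t_nP\cap\bigcap_{i<n}(t_iP-x_i)$ is a transversal intersection of dilates and translates of faces $G_1,\ldots,G_n$ of $P$, and its normal cone is the sum of their normal cones. If the intersection is nonempty, exactly one of these cones contains $v$. After integration over $x$, a tuple $(G_i)$ whose cone contains $v$ contributes a multiple of $\prod t_i^{\dim G_i}$ to \eqref{eq:polynomial}. The coefficient of $\prod t_i^{n-1}$ thus comes from the ordered tuples of facets. Translates of $n$ facets with normals $u_I$ meet for a set of $x$ of measure $|\det u_I|$.
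\end{proof}

\section{A symmetrization inequality}

Theorem~\ref{mthm:sym} is a statement about vector configurations.

\begin{theorem}\label{thm:vectors}
Let $u_1,\ldots,u_s$ span $\RR^n$ and have sum zero. For every generic $v$,
$$\sum_{I\in\mathcal B(v)}|\det u_I|\geq2^{-n}\sum_{|I|=n}|\det u_I|.$$
\end{theorem}

We use Brion's theorem \cite[Chapter VIII, Section 4]{Barvinok}. It states that for a rational polyhedron $R\subseteq\RR^s$ without lines, the series $\sum_{x\in R\cap\ZZ^s}z^x$ represents a rational function, which is the sum of the corresponding rational functions of the tangent cones at the vertices of $R$.

Identity \eqref{eq:Brion} below is a weighted form of a result of Dahmen--Micchelli \cite{DM} and Szenes--Vergne \cite{SV}: the formula for a partition function on a chamber remains valid on a zonotopal enlargement of the chamber. Lattice points in half of the zonotope also index independent Mellin--Barnes solutions of hypergeometric systems \cite{Beukers,BFP}, where an estimate like \eqref{eq:window} is implicit, and they appear in \cite{SVdB}.

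\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
Both sides are continuous at the given $(u_1,\ldots,u_s,v)$. Indeed, the condition $I\in\mathcal B(v)$ is locally constant if $u_I$ is a basis, and otherwise $\det u_I$ vanishes at the given point. We may thus assume that all vectors are rational. After a linear change of coordinates, the $u_i$ generate the lattice $\ZZ^n$.

Let $U$ be the matrix with columns $u_i$, and let $Z=U[0,1]^s$. Then $\vol(Z)=\sum_I|\det u_I|$ and $\interior Z=U(0,1)^s$. Since the $u_i$ have sum zero, $Z=-Z$. For $w\in\ZZ^n$ and $I\in\mathcal B(v)$, let $F(w)$ and $F_I(w)$ be the elements of $\mathbb Q(z_1,\ldots,z_s)$ represented by
$$F(w)=\sum_{\substack{x\in\NN^s\\Ux=w}}z^x,\qquad F_I(w)=\sum_{\substack{x\in\ZZ^s,\ Ux=w\\x_j\geq0\text{ for }j\notin I}}z^x.$$
We claim that
\begin{equation}\label{eq:Brion}
F(w)=\sum_{I\in\mathcal B(v)}F_I(w)\quad\text{for all }w\in\ZZ^n\cap\interior Z.
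\end{equation}
As $-w\in\interior Z$, there exist rational $\epsilon>0$ and $y\in(0,1)^s$ with $Uy=\epsilon v-w$. The lattice points of
$$R=\{x\in\RR^s\colon Ux=w,\ x\geq-y\}$$
are those counted by $F(w)$. Moreover, $R+y=\{x\geq0\colon Ux=\epsilon v\}$. Since $v$ is generic, the vertices of $R$ correspond bijectively to the sets $I\in\mathcal B(v)$, and the tangent cone at such a vertex is given by $Ux=w$ and $x_j\geq-y_j$ for $j\notin I$. Its lattice points are those counted by $F_I(w)$. Brion's theorem now yields \eqref{eq:Brion}.

Fix $t\in\RR^n$ and put $W=\ZZ^n\cap(t+\frac12\interior Z)$. Then $a-b\in\interior Z$ for all $a,b\in W$. The matrix $(F(a-b))_{a,b\in W}$ tends to the identity as $z\to0$, so it is invertible over $\mathbb Q(z)$. On the other hand,
$$F_I(w+u_i)=z_iF_I(w)\quad\text{for all }i\in I\text{ and }w\in\ZZ^n.$$
Hence two rows of $(F_I(a-b))_{a,b\in W}$ are proportional if their indices are congruent modulo the lattice generated by $u_I$. The rank of this matrix is therefore at most $|\det u_I|$. By \eqref{eq:Brion} and the subadditivity of the rank,
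\begin{equation}\label{eq:window}
|W|\leq\sum_{I\in\mathcal B(v)}|\det u_I|.
\end{equation}
The mean of $|W|$ over $t\in[0,1)^n$ is $2^{-n}\vol(Z)$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:sym}]
By continuity we may assume $\dim P=n$. The vectors of Lemma~\ref{lemma:facets} have sum zero, and $\Proj P=\frac12\sum_i[-u_i,u_i]$ has volume $\sum_I|\det u_I|$. Theorem~\ref{thm:vectors} gives $\ell_P^{\,n}\geq n!\,2^{-n}\vol(\Proj P)$. By Minkowski's existence theorem, $\frac12(\ell_P+\ell_{-P})$ is the class of a polytope, and it corresponds to the vectors $\pm u_i/2$. For each basis $u_I$ exactly one choice of signs has $v$ in its cone. This proves the equality in \eqref{eq:sym}.
\end{proof}

\begin{corollary}\label{cor:iso}
Let $n\geq3$ and $\mathbf 1=(1,\ldots,1)$. Every convex body of volume $\kappa_n$ satisfies $\tau_{\mathbf 1}(K)\geq1$, with equality only for ellipsoids.
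\end{corollary}

\begin{proof}
By approximation, $T_{\mathbf 1}(K)\geq n!\,2^{-n}\vol(\Proj K)$, with equality for centrally symmetric bodies. Now apply Theorem~\ref{thm:Petty}.
\end{proof}

\begin{remark}\label{rmk:AF}
Wannerer's inequality for $n=3$ states that
$$(\ell_K\ell_{-L}\ell_C)^2\geq(\ell_K\ell_{-K}\ell_C)(\ell_L\ell_{-L}\ell_C)$$
if $C$ is centrally symmetric. This hypothesis cannot be dropped. Let $\Delta$ be a tetrahedron with $|\det u_I|=1$ for all triples $I$. Lemma~\ref{lemma:facets} and the equality in \eqref{eq:sym} give $\ell_\Delta^3=6$ and $\ell_\Delta^2\ell_{-\Delta}=\ell_\Delta\ell_{-\Delta}^2=2$. For $C=L=\Delta$ and $\ell_K=\ell_\Delta+\ell_{-\Delta}$, the left-hand side is $16$ and the right-hand side is $24$.
\end{remark}

\section{The second variation}

In this and the next two sections, $\bk$ is a composition of $n$ with $m\geq3$ parts. We begin with the interaction of two factors near the ball. For $0<a<n$ put
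$$\mu_a(l)=\frac{\Gamma(\frac{l+a}2)\,\Gamma(\frac{2+n-a}2)}{\Gamma(\frac{l+n-a}2)\,\Gamma(\frac{2+a}2)}.$$
Up to normalization, these are the multipliers of the Alesker--Fourier transform on spherical valuations, found by Bernig and Hug \cite{BH}. The argument below needs only the classical Fourier transform.

\begin{proposition}\label{prop:second}
Let $a=k_1$ and $b=k_2$. Let $\phi,\psi$ be smooth, and let $K_s$ and $L_t$ have the support functions $1+s\phi$ and $1+t\psi$. Then
$$\frac{\partial^2}{\partial s\,\partial t}\Big|_0\frac{T_\bk(K_s,L_t,B,\ldots,B)}{T_\bk(B)}=-ab\sum_{l\geq0}(-1)^l\lambda_l\,\mu_a(l)\mu_b(l)\langle\phi_l,\psi_l\rangle.$$
\end{proposition}

\begin{proof}
By \eqref{eq:T}, the left-hand side is a rotation-invariant bilinear form that is continuous in the $C^2$ norm. We may therefore assume that $\phi$ and $\psi$ are spherical harmonics of the same degree $l$. Put $r=a+b<n$.

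Fubini's theorem gives
$$\vol D(K,L,K_3,\ldots,K_m)=\int_{\RR^n}\vol D(K\cap(x+L),K_3,\ldots,K_m)\,dx.$$
Together with \eqref{eq:one}, this shows that $T_\bk(K,L,B,\ldots,B)$ is a constant multiple of the component of bidegree $(n-a,n-b)$ of $\int w_{n-r}(K\cap(x+L))\,dx$. For an $r$-dimensional subspace $E$ and $y\in E^\perp$, write $K^y=(K-y)\cap E$. By Crofton's formula, the last integral is proportional to the mean over $E$ of $\iint\vol_E(K^y-L^z)\,dy\,dz$. Comparing degrees, we find
\begin{equation}\label{eq:Crofton}
T_\bk(K,L,B,\ldots,B)=C\int\!\!\int_{E^\perp}\!\int_{E^\perp}\V_E(K^y[b],-L^z[a])\,dy\,dz\,dE,
\end{equation}
where $\V_E$ is the mixed volume in $E$ and empty sections contribute zero.

Let $|y|<1$ and $\varrho=(1-|y|^2)^{1/2}$. At a unit vector $u\in E$, the support function of $K_s^y$ equals $\varrho+s\varrho^{-1}\phi(\varrho u+y)+O(s^2)$. Differentiation in $s$ therefore leads to the function
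$$\Phi(u)=\int_{|y|<1}\varrho^{b-2}\phi(\varrho u+y)\,dy=\int_{E^\perp}\phi_{(n-a)}(u+z)\,dz.$$
Here $\phi_{(d)}$ denotes the extension of $\phi$ that is homogeneous of degree $-d$, and we have substituted $z=y/\varrho$. Define $\Psi$ in the same way from $\psi$, with $a$ and $b$ interchanged.

We compute $\Phi$ from Bochner's formula \cite[Chapter IV, Theorem 4.1]{SteinWeiss}:
$$\widehat{\phi_{(n-a)}}=\mathrm i^{-l}\pi^{n/2-a}\frac{\Gamma(\frac{l+a}2)}{\Gamma(\frac{l+n-a}2)}\,\phi_{(a)}.$$
The integral of $\phi_{(n-a)}$ along $E^\perp$ is $\Phi_{(r-a)}$, and its Fourier transform in $E$ is the restriction of $\widehat{\phi_{(n-a)}}$ to $E$. To justify this, test against a Schwartz function on $E$ multiplied by $e^{-\pi\epsilon^2|z|^2}$ and let $\epsilon\to0$; dominated convergence applies because $a,b<r$. Decompose the restriction of $\phi$ to the unit sphere of $E$ into harmonics $\phi_{E,j}$, where $j\leq l$ and $j\equiv l\bmod 2$. Bochner's formula in $E$ yields
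\begin{equation}\label{eq:Phi}
\Phi=\pi^{(n-r)/2}\frac{\Gamma(\frac{l+a}2)}{\Gamma(\frac{l+n-a}2)}\sum_j\mathrm i^{\,j-l}\,\frac{\Gamma(\frac{j+b}2)}{\Gamma(\frac{j+a}2)}\,\phi_{E,j}.
\end{equation}

We now differentiate \eqref{eq:Crofton}. Since $(1-C|s|)B\subseteq K_s\subseteq(1+C|s|)B$ and mixed volumes are monotone, the difference quotients in $s$ are dominated by those for concentric balls, and the latter converge in $L^1(dy)$. Hence we may differentiate in $s$ under the integral sign. By \eqref{eq:Phi}, $\Phi$ is a difference of support functions, with bounds that are uniform in $E$. The same argument then applies to $t$. The mixed derivative is thus a constant multiple of
$$\int\V_E(\Phi,\Psi(-\,\cdot\,),1[r-2])\,dE.$$
The form $\V_E(\,\cdot\,,\cdot\,,1[r-2])$ is diagonal with respect to $j$. The factors depending on $j$ in \eqref{eq:Phi} cancel against those of $\Psi$, and the reflection contributes $(-1)^l$. So the integrand is a constant multiple of $(-1)^l\mu_a(l)\mu_b(l)\V_E(\phi,\psi,1[r-2])$. By Kubota's formula and \eqref{eq:spectrum}, the mean over $E$ of the last mixed volume is $-\kappa_r\lambda_l\langle\phi,\psi\rangle$.

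This proves the proposition up to a factor that does not depend on $l$. For $\phi=\psi=1$ both sides equal $(n-a)(n-b)$, so this factor is one.
\end{proof}

Observe that $\mu_a(2)\mu_b(2)=1$ and
$$\frac{\mu_a(l+2)\mu_b(l+2)}{\mu_a(l)\mu_b(l)}=\frac{l+a}{l+n-b}\cdot\frac{l+b}{l+n-a}\leq\frac{l+n-2}{l+n-1},$$
because $a+b\leq n-1$. Consequently, for even $l$,
\begin{equation}\label{eq:gap}
\mu_a(l)\mu_b(l)\leq\frac n{n+1}\ \text{ if }l\geq4,\qquad\text{and}\qquad\mu_a(l)\mu_b(l)\to0\ \text{ as }l\to\infty.
\end{equation}

\section{Terms of higher order}

For a smooth function $f$ on the sphere and $\alpha\in\NN^m$ with $\alpha_i\leq d_i$, consider the mixed volume in $\RR^N$
$$\Lambda_\alpha(f)=\V\big(f^1[\alpha_1],1^1[d_1-\alpha_1],\ldots,f^m[\alpha_m],1^m[d_m-\alpha_m]\big).$$
If $h_K=1+f$ and $\vol(K)=\kappa_n$, then \eqref{eq:T} becomes
\begin{equation}\label{eq:Taylor}
\tau_\bk(K)=\sum_\alpha\binom{d_1}{\alpha_1}\cdots\binom{d_m}{\alpha_m}\frac{\Lambda_\alpha(f)}{\Lambda_0}.
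\end{equation}
This section is devoted to the following estimate.

\begin{proposition}\label{prop:higher}
Let $f$ be a sequence of smooth functions with $\|f\|_{C^2}=O(1)$ and $\|f\|_{H^1}^2=O(\delta)$, where $0<\delta\to0$. If $|\alpha|\geq3$ and $\alpha$ has at least two nonzero entries, then $\Lambda_\alpha(f)=o(\delta)$.
\end{proposition}

For $\xi\in\Sigma$ put $\theta_i=\xi_i/|\xi_i|$. If $m$ were $2$, we would have $\theta_2=-\theta_1$. For $m\geq3$, the directions $\theta_i$ are so loosely coupled that oscillations in one of them average out. To make this precise, let
$$g_0(\xi)=\mathbf 1_{\{1\leq|\xi|\leq2\}}\prod_{i=1}^m|\xi_i|^{1-n}.$$
At a nonzero point of $\Sigma$ at most $m-2$ of the $\xi_i$ vanish, and any $m-1$ of the $\xi_i$ are linear coordinates on $\Sigma$. Hence $g_0$ is integrable. It is also invariant under the diagonal action of $\mathrm O(n)$.

\begin{lemma}\label{lemma:compact}
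Let $g$ be a measurable function on $\Sigma$ with $|g|\leq Cg_0$. Let $F_1,\ldots,F_m$ be sequences of functions on $S^{n-1}$, such that $F_1$ and $F_2$ are bounded in $L^2$ and the others are bounded in $L^\infty$. If one of the sequences tends to zero weakly, then
$$\int_\Sigma g(\xi)\prod_{i=1}^mF_i(\theta_i)\,d\xi\to0.$$
\end{lemma}

\begin{proof}
Let $\xi$ be a random vector with density proportional to $g_0$, put $\tilde g=g/g_0$, and let $F_j$ be the weakly null sequence.

Suppose first that all sequences are bounded in $L^\infty$. Let $\xi'$ be a conditionally independent copy of $\xi$, given $(\theta_i)_{i\neq j}$. By the Cauchy--Schwarz inequality, the square of the integral is at most a constant multiple of
\begin{equation}\label{eq:CS}
\mathbb E\big[\tilde g(\xi)\tilde g(\xi')F_j(\theta_j)F_j(\theta_j')\big].
\end{equation}
Given $(\theta_i)_{i\neq j}$, the lengths $(|\xi_i|)_{i\neq j}$ have a joint density. Hence $\xi_j=-\sum_{i\neq j}|\xi_i|\theta_i$ has a density in the span of these $\theta_i$, which almost surely has dimension $m-1\geq2$. It follows that the law of $\langle\theta_j,\theta_j'\rangle$ is absolutely continuous. The law of the pair $(\theta_j,\theta_j')$ is $\mathrm O(n)$-invariant, so it is absolutely continuous on $S^{n-1}\times S^{n-1}$. Therefore \eqref{eq:CS} equals $\iint G(u,v)F_j(u)F_j(v)$ for a fixed $G\in L^1$. This tends to zero, since $G$ can be approximated in $L^1$ by finite sums of products.

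We turn to the general case. As $m\geq3$, the pair $(\theta_1,\theta_2)$ has an integrable density $\kappa(\langle u,v\rangle)$. For every $A>0$, Schur's test gives
\begin{equation}\label{eq:Schur}
\mathbb E|R_1(\theta_1)R_2(\theta_2)|\leq A\|R_1\|_1\|R_2\|_1+\|(\kappa-A)_+\|_1\|R_1\|_2\|R_2\|_2.
\end{equation}
It suffices to prove that zero is the only limit point of the integrals, so we may pass to subsequences. For $i=1,2$ and $M>0$ write $F_i=F_i'+R_i$, where $F_i'=F_i\mathbf 1_{\{|F_i|\leq M\}}$. Then $\|R_i\|_1\leq C/M$ and $\|R_i\|_2\leq C$. If $j=i$, we pass to a subsequence along which $F_i'$ has a weak limit, and we move this limit from $F_i'$ to $R_i$. The bounds on $R_i$ persist, because it is also the weak limit of $-R_i$. The first part of the proof applies to $F_1',F_2',F_3,\ldots,F_m$. By \eqref{eq:Schur}, the remaining terms are at most $CA/M+C\|(\kappa-A)_+\|_1$. Letting $M\to\infty$ and then $A\to\infty$ finishes the proof.
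\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:higher}]
After relabeling, $\alpha_1,\alpha_2\geq1$, and either $\alpha_1\geq2$ or $\alpha_3\geq1$.

We first express $\Lambda_\alpha$ as an integral. Let $\chi$ be a suitably normalized smooth radial function supported in $\{1<|\xi|<2\}$. For smooth support functions on $\RR^N$, polar coordinates give
\begin{equation}\label{eq:MA}
\V(H_1,\ldots,H_N)=\int\chi H_1\,\mathsf D(\nabla^2H_2,\ldots,\nabla^2H_N,\mathrm{Id})\,d\xi,
\end{equation}
where $\mathsf D$ is the mixed discriminant. Mixed Monge--Amp\`ere measures are weakly continuous under locally uniform convergence of convex functions. Hence \eqref{eq:MA} holds for all support functions if $\mathsf D(\ldots)\,d\xi$ is read as such a measure.

Suppose that each $H_\nu$ has the form $h^i$, with $h$ smooth away from the origin, and that every index $i$ occurs at most $n-1$ times. If we mollify $h$ in $\RR^n$, its gradient stays bounded and its Hessian at $\xi_i$ is at most $C/|\xi_i|$. The resulting integrands are dominated by $Cg_0$. Thus \eqref{eq:MA} holds with the pointwise Hessians, and the integration by parts below is justified by the same approximation. By multilinearity this applies to $\Lambda_\alpha(f)$, where we take $H_1=f^1$ and $H_2=f^2$.

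Polarizing $\det\nabla^2H\,d\xi=d(\partial_1H)\wedge\cdots\wedge d(\partial_NH)$, we see that $\Lambda_\alpha(f)$ is a fixed linear combination of integrals
\begin{multline*}
\int\chi f^1\,dX_2\wedge\cdots\wedge dX_N\wedge dx\\
=-\int X_2\,d\big(\chi|\xi_1|f(\theta_1)\big)\wedge dX_3\wedge\cdots\wedge dX_N\wedge dx.
\end{multline*}
Here $x$ is a coordinate on $\Sigma$, and $X_\nu=(\partial h)(\theta_i)$ is a first partial derivative of $h$ if $H_\nu=h^i$. We expand the differential and collect the factors belonging to each $\theta_i$. This gives integrals
$$\int\beta\wedge\theta_1^*\omega_1\wedge\cdots\wedge\theta_m^*\omega_m,$$
where $\beta$ is a fixed bounded form supported in $\{1\leq|\xi|\leq2\}$, and the $\omega_i$ are the following forms on $S^{n-1}$:
$$\omega_1=df\wedge\zeta_1\ \text{ or }\ f\zeta_1,\qquad\omega_2=(\partial f)\,\zeta_2,\qquad\omega_i=\zeta_i\quad(i\geq3).$$
Each $\zeta_i$ is a wedge product of forms $d(\partial f)$ and of differentials of coordinates, so it is closed and uniformly bounded. Hence $\delta^{-1/2}\omega_1$ and $\delta^{-1/2}\omega_2$ are bounded in $L^2$, and the other $\omega_i$ are bounded in $L^\infty$. Since $\omega_i$ has degree at most $n-1$, its pullback costs a factor of at most $C|\xi_i|^{1-n}$. Written in terms of the components of the $\omega_i$ in $\RR^n$, the quotient $\Lambda_\alpha(f)/\delta$ is therefore a finite sum of integrals as in Lemma~\ref{lemma:compact}.

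It remains to find a weakly null sequence. If $\alpha_3\geq1$, then $\omega_3=d((\partial f)\zeta)$ with $\zeta$ closed and bounded, and so $\omega_3\to0$ in the sense of distributions. If $\alpha_1\geq2$, then $\zeta_1=d(\partial f)\wedge\zeta$, and
$$df\wedge\zeta_1=-d\big((\partial f)\,df\wedge\zeta\big),\qquad f\zeta_1=d\big(f(\partial f)\,\zeta\big)-(\partial f)\,df\wedge\zeta.$$
The forms $(\partial f)\,df\wedge\zeta$ and $f(\partial f)\,\zeta$ have $L^1$ norm $O(\delta)$. Thus $\delta^{-1/2}\omega_1\to0$ in the sense of distributions. For sequences that are bounded in $L^2$ this is weak convergence, and Lemma~\ref{lemma:compact} applies.
\end{proof}

\section{The local inequality}

We first prove Theorem~\ref{mthm:local} under a bound on the radii of curvature, with a constant that does not depend on the bound. We then remove this restriction.

\subsection{Bounded radii of curvature}

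\begin{proposition}\label{prop:regular}
There exists $c_0>0$, depending only on $n$, with the following property. Let $K\to B$ be a sequence as in Lemma~\ref{lemma:near} with $\delta(K)>0$. Suppose that the support functions are smooth and bounded in $C^2$. Then
$$\liminf\frac{\tau_\bk(K)-1}{\delta(K)}\geq c_0.$$
\end{proposition}

\begin{proof}
Put $\delta=\delta(K)$ and $f=h_K-1$. Fix $l_0\geq4$ and define
$$\phi=\sum_{l=2}^{l_0}f_l,\qquad Q=\sum_{l=2}^{l_0}\lambda_l\|f_l\|_2^2,\qquad W=\sum_{i=1}^m(w_{d_i}(K)-1).$$
By Lemma~\ref{lemma:near}, $\|f\|_{H^1}$ and $\|\phi\|_{C^2}$ are $O(\delta^{1/2})$. In particular, $1+\phi$ is eventually the support function of a convex body $M$.

Consider a mixed volume with arguments $1$, $f$, and $\phi$. By \eqref{eq:H1}, it is $O(\delta^{3/2})$ if at least three arguments differ from $1$ and one of them is $\phi$. Hence \eqref{eq:spectrum} gives, for $1\leq d\leq n-1$,
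\begin{align*}
\V(K[d],M[n-d])/\kappa_n&=w_d(K)-\Big(d(n-d)+\binom{n-d}2\Big)Q+o(\delta),\\
\vol(M)/\kappa_n&=1-\binom n2Q+o(\delta).
\end{align*}
Inserting this into \eqref{eq:Minkowski}, we get $w_d(K)-1\geq\frac12d(n-d)Q-o(\delta)$. Since $\frac12\sum_ik_i(n-k_i)=\sum_{i<j}k_ik_j$, it follows that
\begin{equation}\label{eq:W}
W\geq\sum_{i<j}k_ik_j\,Q-o(\delta).
\end{equation}

We now go through the terms of \eqref{eq:Taylor}. By \eqref{eq:one}, those for which $\alpha$ has at most one nonzero entry add up to $1+W$. Those with two entries equal to one and all others zero are given by Proposition~\ref{prop:second}. In that formula, the summands with $l=0$ or $l$ odd are nonnegative, and the summand with $l=2$ is $O(\delta^2)$. By \eqref{eq:gap}, these terms add up to at least
$$-\frac n{n+1}\sum_{i<j}k_ik_j\,Q-\epsilon(l_0)\delta-O(\delta^2),$$
where $\epsilon(l_0)\to0$ as $l_0\to\infty$. All other terms are $o(\delta)$ by Proposition~\ref{prop:higher}. In view of \eqref{eq:W},
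$$\tau_\bk(K)-1\geq\frac W{n+1}-\epsilon(l_0)\delta-o(\delta).$$
Finally, $W\geq c\,\delta$ by \eqref{eq:deficits}, and $l_0$ was arbitrary.
\end{proof}

\subsection{The general case}
In this subsection all constants depend only on $n$. We write $K_\eta=(1-\eta)K+\eta B$ for $\eta\in[0,1]$.

\begin{lemma}\label{lemma:segment}
If $K$ has volume $\kappa_n$ and is sufficiently close to $B$, then
$$|T_\bk(K_\eta)-T_\bk(K)|\leq C\eta\,\delta(K)\quad\text{for all }\eta\in[0,1].$$
\end{lemma}

\begin{proof}
Put $\delta=\delta(K)$ and $D_t(L)=D(t_1L,\ldots,t_mL)$. We will show that
\begin{equation}\label{eq:twosided}
|\vol D_t(K_\eta)-\vol D_t(B)|\leq C\delta\quad\text{for }t\in[1,2]^m,\ \eta\in[0,1].
\end{equation}
The difference is a polynomial of bounded degree in $(t,\eta)$. By \eqref{eq:twosided} its coefficients are at most $C\delta$ in absolute value, and the lemma follows from \eqref{eq:polynomial}.

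Differentiating $\vol D_t(B+sL)$ at $s=0$, one argument at a time, and using \eqref{eq:one}, we find $\V(D_t(L),D_t(B)[N-1])=w_1(L)\vol D_t(B)$. Inequality \eqref{eq:Minkowski} in $\RR^N$ then gives $\vol D_t(L)\leq w_1(L)^N\vol D_t(B)$. For $L=K_\eta$, this and \eqref{eq:deficits} prove the upper bound in \eqref{eq:twosided}.

For the lower bound we use the inner parallel bodies $K\ominus sB$, as in Diskant's inequality \cite[Section 7.2]{Schneider:BM}. We have $(K\ominus sB)+sB\subseteq K$, and $w_{n-1}^{1/(n-1)}$ is superadditive. Hence $w_{n-1}(K\ominus sB)\leq(1+\delta-s)^{n-1}$. As long as $r$ is less than the inradius of $K$,
$$\vol(K\ominus rB)=\kappa_n-\int_0^rS(K\ominus sB)\,ds\geq\kappa_n(1-r)^n-C\delta.$$
Take $r=1-1/m$ and $K'=m(K\ominus rB)$. By the Brunn--Minkowski inequality, $\vol(K'_\eta)\geq(1-C\delta)\kappa_n$, and so $w_j(K'_\eta)\geq1-C\delta$ for all $j$. Moreover, $K_\eta\supseteq\frac1mK'_\eta+\frac{m-1}mB$, which implies
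$$D_t(K_\eta)\supseteq\frac1m\sum_{i=1}^mD(t_1B,\ldots,t_iK'_\eta,\ldots,t_mB).$$
By \eqref{eq:one}, each of the $m$ bodies in the sum has volume at least $(1-C\delta)\vol D_t(B)$. The Brunn--Minkowski inequality in $\RR^N$ completes the proof of \eqref{eq:twosided}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:local}]
Suppose that the theorem fails with $c=c_0/2$. Then there are a composition $\bk$ and a sequence of normalized bodies $K\to B$ with
\begin{equation}\label{eq:contra}
\tau_\bk(K)<1+\tfrac12c_0\,\delta,\qquad\delta=\delta(K).
\end{equation}
Necessarily $\delta>0$. Since the inequality is strict, we may assume, by approximating and normalizing again, that the bodies have smooth boundaries of positive curvature. Let $1+\gamma$ be the gauge of $K$ on the sphere.

Fix $\eta\in(0,1/2)$, and let $L'$ be the convex body with the gauge
$$(1-\eta)\|x\|_K+\eta|x|.$$
On the sphere, this is $1+(1-\eta)\gamma$. The inequality between the harmonic and the arithmetic mean, applied to the radial functions, shows that $L'\subseteq K_\eta$. The function $t\mapsto\int(1+t\gamma)^{-n}$ equals one at $t=0$ and $t=1$, and its second derivative is at most $C\|\gamma\|_2^2\leq C\delta$ by Lemma~\ref{lemma:near}. Thus the dilate $L$ of $L'$ of volume $\kappa_n$ differs from $L'$ by a factor within $C\eta\|\gamma\|_2^2\leq C\eta\delta$ of one. By Lemma~\ref{lemma:segment} and monotonicity,
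\begin{equation}\label{eq:KL}
\tau_\bk(K)\geq\tau_\bk(L)-C\eta\delta.
\end{equation}

The sequence $L\to B$ satisfies \eqref{eq:position}, and Lemma~\ref{lemma:near}(a) gives $\delta(L)=((1-\eta)^2+o(1))\delta$. The Hessian of the gauge of $L'$ is bounded below by that of $\eta|x|$, and the normals of $L'$ approach the radial directions uniformly. So the principal curvatures of $L$ are eventually at least $\eta/2$. Hence the support functions $h_L$ are smooth and bounded in $C^2$. Proposition~\ref{prop:regular} and \eqref{eq:KL} yield
$$\liminf\frac{\tau_\bk(K)-1}\delta\geq(1-\eta)^2c_0-C\eta.$$
For small $\eta$ this contradicts \eqref{eq:contra}.
\end{proof}

\section{Difference bodies of higher order}

\subsection{The sharp inequality}

\begin{proof}[Proof of Theorem~\ref{mthm:Schneider}]
The only composition of $n$ with $n$ parts is $\mathbf 1$. Hence the weights in \eqref{eq:average} satisfy $q_{p,\mathbf 1}\to1$ as $p\to\infty$. The total weight of the compositions with at least three parts is positive for every $p\geq2$, and it is therefore bounded below by a positive constant. Case (a) now follows from \eqref{eq:average}, \eqref{eq:two}, and Theorem~\ref{mthm:local}.

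It remains to consider the normalized bodies at distance at least $\epsilon$ from $B$. They form a compact set that contains no ellipsoid. On this set $\delta$ is bounded, and $\tau_{\mathbf 1}\geq1+\epsilon'$ for some $\epsilon'>0$ by Corollary~\ref{cor:iso}. Since all $\tau_\bk$ are nonnegative, the quotient \eqref{eq:average} is at least $q_{p,\mathbf 1}(1+\epsilon')$, which exceeds $1+\epsilon'/2$ for large $p$. This proves (b), after decreasing $c$.

If $n=3$, then \eqref{eq:two} covers every composition other than $\mathbf 1$. The quotient is then at least $1+q_{p,\mathbf 1}\epsilon'$, and $q_{p,\mathbf 1}$ is bounded below for $p\geq2$. This proves (c).
\end{proof}

\subsection{A bound for all orders}
The proof of Theorem~\ref{mthm:poly} applies Barthe's transport argument \cite{Barthe} to each coefficient of \eqref{eq:polynomial} separately, as Alesker, Dar, and Milman \cite{ADM} did for mixed volumes.

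\begin{proof}[Proof of Theorem~\ref{mthm:poly}]
By \eqref{eq:average}, it suffices to show that $\tau_\bk\geq(\pi(n+1))^{-(m-2)/2}$ for every composition with $m\geq2$ parts. We rescale $K$ to volume one. Put $c_i=k_i/n$, and let $G_i$ be the density of the centered Gaussian measure with covariance $c_i(1-c_i)\,\mathrm{Id}$. By the theorems of Brenier and Caffarelli, there are smooth convex functions $\psi_i$ such that $\nabla\psi_i$ is a diffeomorphism of $\RR^n$ onto $\interior K$ and $\det\nabla^2\psi_i=G_i$; see \cite{ADM}.

The function $\sum_it_i\psi_i(\xi_i)$ on $\Sigma$ has positive definite Hessian, and its recession function is the support function of $D(t_1K,\ldots,t_mK)$. Its gradient is therefore a diffeomorphism onto the interior of this body. With $A_i=\nabla^2\psi_i(\xi_i)$, the Jacobian is
$$\det\Big(\sum_i(t_iA_i)^{-1}\Big)\prod_i\det(t_iA_i).$$
We integrate, compare coefficients with \eqref{eq:polynomial}, and use Alexandrov's inequality for mixed discriminants:
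\begin{align*}
T_\bk(K)&=\binom n\bk\int_\Sigma\mathsf D(A_1^{-1}[k_1],\ldots,A_m^{-1}[k_m])\prod_i\det A_i\,d\xi\\
&\geq\binom n\bk\int_\Sigma\prod_iG_i(\xi_i)^{1-c_i}\,d\xi=\binom n\bk\prod_i\frac{c_i^{k_i/2}}{(1-c_i)^{(n-k_i)/2}}.
\end{align*}
The last integral is a convolution of Gaussians, evaluated at the origin.

For the ball of volume one, $T_\bk$ equals \eqref{eq:ball} divided by $\kappa_n^{m-1}$. Write $\kappa_j=(2\pi e/j)^{j/2}/\beta_j$, where $\beta_j=\Gamma(1+\frac j2)(2e/j)^{j/2}$. The powers cancel, and we are left with
$$\tau_\bk\geq\beta_n^{2-m}\prod_{i=1}^m\frac{\beta_{n-k_i}}{\beta_{k_i}}.$$
The sequence $\beta_j$ is increasing, and $n-k_i\geq k_{i+1}$ with indices taken modulo $m$. Hence the product is at least one. Finally, $\beta_n\leq\sqrt{\pi n}\,e^{1/(6n)}\leq\sqrt{\pi(n+1)}$ by Stirling's formula.
\end{proof}

\end{document}
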